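\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\IS}{\textsc{Independent Set}}

\title{On hole lengths and the parameterized complexity\\ of token jumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TJ{} problem asks whether one independent set of size $k$ in a graph can be turned into another by relocating one vertex at a time, without ever losing independence. Parameterized by $k$, the problem is known to be easy when all even holes are forbidden and W[1]-hard when only finitely many holes are forbidden. We determine its parameterized complexity for \emph{every} set $L$ of forbidden hole lengths. If $L$ contains an integer of $(s,2s]$ for each integer $s\ge 2$, then the problem is fixed-parameter tractable. Otherwise it is XL-complete. For instance, it is enough to forbid the holes of length $4,8,16,32,\dots$, and allowing any one of these lengths makes the problem hard. In the tractable case we also prove that shortest reconfiguration sequences have length bounded in terms of $k$, and that \IS{} is fixed-parameter tractable. The latter extends a theorem of Husi\'c, Thomass\'e and Trotignon on even-hole-free graphs. Our hardness result applies to \TS{} as well, and it holds on graphs of bounded linear clique-width.
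\end{abstract}

\section{Introduction}

A reconfiguration problem starts from two solutions of a combinatorial problem and asks whether small modifications can lead from the first to the second while passing only through solutions. Sliding-block puzzles are familiar examples, and questions of this kind have been studied for colorings, satisfying assignments and many other objects. The surveys~\cite{Heuvel,Nishimura} introduce the area, and~\cite{Survey} covers its parameterized side.

\paragraph{Independent Set Reconfiguration.}
Place a token on each vertex of an independent set of size $k$. In \TJ{}~\cite{KMM}, a move takes one token to any free vertex, provided that the tokens remain pairwise non-adjacent. In \TS{}~\cite{HD}, the token must also travel along an edge. In each case we ask whether a given target set can be reached. Both problems are PSPACE-complete, even on planar graphs~\cite{HD} and on graphs of bounded bandwidth~\cite{Wrochna}. With $k$ as the parameter, both are XL-complete~\cite{BGS}, and hence W[$t$]-hard for every $t$. Most of the known fixed-parameter tractable (FPT) cases are sparse. They include graphs with no $K_{t,t}$ subgraph for \TJ{}~\cite{BMP}, and planar or bounded-degree graphs for \TS{}~\cite{Galactic}.

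Bartier, Bousquet, Dallard, Lomer and Mouawad~\cite{Girth} set out to identify the induced cycles that are responsible for hardness. They showed that \TJ{} is FPT on $\{C_3,C_4\}$-free graphs, a result later matched for \TS{}~\cite{GirthFive}. They also showed that both problems are W[1]-hard on $\{C_4,\dots,C_p\}$-free graphs for every $p$. So it never helps to forbid finitely many \emph{holes}, that is, induced cycles of length at least four. On the other hand, Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM} proved that every instance of \TJ{} on an even-hole-free graph is positive. The authors of~\cite{Girth} asked what happens for other infinite families, and in particular when the lengths congruent to $p$ modulo $q$ are forbidden.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c c c||}
\hline
Graph class & \TJ & \TS \\
\hline\hline
$\{C_3,C_4\}$-free & FPT~\cite{Girth} & FPT~\cite{GirthFive} \\
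\hline
$L$-hole-free, $L$ doubling & FPT (Section~\ref{sec:pos}) & W[1]-hard~\cite{Galactic} \\
\hline
$L$-hole-free, $L$ not doubling & XL-complete (Section~\ref{sec:neg}) & XL-complete (Section~\ref{sec:neg}) \\
\hline
Bounded clique-width & XL-complete (Section~\ref{sec:neg}) & XL-complete (Section~\ref{sec:neg}) \\
\hline
\end{tabular}
\caption{Complexity with respect to $k$. The W[1]-hardness in the second row already holds on split graphs, which have no holes.}
\label{tab}
\end{table}

\paragraph{Our result.}
We settle every set of hole lengths (see Table~\ref{tab}). Let $L$ be a set of integers, all at least $4$. A graph is \emph{$L$-hole-free} if it has no hole whose length is in $L$. We call $L$ \emph{doubling} if it meets $(s,2s]$ for every integer $s\ge 2$. Equivalently, $L$ is infinite, it contains $4$, and each later element is at most twice the previous one.

\begin{theorem}\label{thm:main}
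Let $L$ be any set of integers that are at least $4$.
\begin{enumerate}
\item If $L$ is doubling, then \TJ{} and \IS{} are FPT parameterized by $k$ on $L$-hole-free graphs.
\item Otherwise, \TJ{} and \TS{} are XL-complete parameterized by $k$ on $L$-hole-free graphs, even on those of bounded linear clique-width.
\end{enumerate}
\end{theorem}

Thus parity is not the reason why even-hole-free graphs are tractable. What matters is the ratio between consecutive forbidden lengths. The same condition decides whether shortest jumping sequences have length bounded by a function of $k$. For congruence classes we obtain the following answer.

\begin{corollary}
On graphs with no hole of length congruent to $p$ modulo $q$, \TJ{} is FPT if $q\le 4$ and $p\equiv 4 \pmod q$, and it is XL-complete otherwise.
\end{corollary}

Part 2 of Theorem~\ref{thm:main} also bears on a question raised in the survey~\cite{Survey}: does the tractability of \IS{} on classes such as bounded clique-width and bounded twin-width carry over to reconfiguration? For these two classes the answer is negative under both rules, unless the W-hierarchy collapses to FPT.

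The work closest to our algorithm is that of Husi\'c, Thomass\'e and Trotignon~\cite{HTT}, who proved that \IS{} is FPT on even-hole-free graphs. We take our starting point from them. They reduce to choosing one vertex in each of $k$ cliques, compute partial solutions recursively, and guess the adjacencies between these and the unknown solution. Two partial solutions suffice in their setting, because the union of two independent sets induces a forest. That property fails here. We instead compute a long sequence of extremal partial solutions and build from it holes of all lengths in an interval. This forces the graph of interactions between the cliques to have treewidth at most two.

Our reduction uses reading heads controlled modulo $3$, as in the tape reconfiguration problem of~\cite{Tape}. It also uses cliques joined cyclically by inequalities, as in the reduction of~\cite{BBCTW} for \IS{}. The new point is to combine such gadgets while keeping the clique-width constant and all hole lengths inside a single interval $(s,2s]$.

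If triangles may be forbidden too, Table~\ref{tab} covers all sets of cycle lengths except those that contain $3$ but not $4$. We do not treat that case. It includes bipartite graphs, where \TS{} is W[1]-hard~\cite{Girth} and \TJ{} is not FPT under Gap-ETH~\cite{AAD}.

\begin{question}
Is \TS{} FPT on chordal bipartite graphs? Is \TJ{} FPT on graphs with no induced cycle of length divisible by three?
\end{question}

The running time of our algorithm is doubly exponential in a polynomial in $k$, and we have not tried to optimize it.

\begin{question}
For doubling $L$, can \TJ{} be solved in time $2^{k^{O(1)}}n^{O(1)}$ on $L$-hole-free graphs?
\end{question}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Intervals such as $(s,2s]$ and $(r,2r)$ are intervals of integers.

\paragraph{Graphs.}
Graphs are finite and simple, and \emph{$C_4$-free} means having no hole of length four. A hole meets a clique in at most two vertices, and if there are two, they are consecutive on the hole. In a $C_4$-free graph, the common neighbors of two non-adjacent vertices form a clique. Moreover, if $K$ and $K'$ are disjoint cliques of such a graph, then the neighborhoods in $K'$ of the vertices of $K$ are nested, since two incomparable neighborhoods give a $C_4$.

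A graph is \emph{tame} if it is $L$-hole-free for some doubling set $L$. In other words, for every $s\ge2$, some integer $\ell\ge 4$ in $(s,2s]$ is not the length of a hole. Taking $s=2$ shows that tame graphs are $C_4$-free.

We use two standard facts on width parameters. First, a graph with no subdivision of $K_4$ has treewidth at most two. Second, suppose that the vertices of a graph can be ordered so that, for every prefix, the vertices of the prefix have at most $c$ distinct neighborhoods outside it. Then the graph has linear clique-width, and hence clique-width, at most $c+1$~\cite{Gurski}.

\paragraph{Reconfiguration.}
An instance $(G,S,T,k)$ consists of a graph and two independent sets of size $k\ge1$. A \emph{jump} replaces one vertex of an independent set so that the result is again independent. It is a \emph{slide} if the old and the new vertex are adjacent. \TJ{} (resp.\ \TS) asks whether a sequence of jumps (resp.\ slides) leads from $S$ to $T$. The \emph{distance} between two independent sets is the least number of jumps from one to the other.

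The class XL consists of the parameterized problems decidable in deterministic space $f(k)\log n$ for a computable function $f$. On general graphs, both problems are XL-complete parameterized by $k$~\cite{BGS}. Undirected reachability is decidable in logarithmic space~\cite{Reingold}, so \TJ{} is in fact decidable in deterministic space $O(k\log n)$.

\section{Positive results}\label{sec:pos}

We give a single algorithm for all tame graphs. It does not need to know $L$.

\subsection{Partitioning $C_4$-free graphs into cliques}

We first reduce to graphs that are covered by few cliques. The first lemma is an algorithmic form of an argument of Wagon~\cite{Wagon}; see also~\cite{HTT}.

\begin{lemma}\label{lem:cliques}
Given a $C_4$-free graph $G$ and $k\geq 1$, we can find in polynomial time either an independent set of size $3k^2$ or a partition of $V(G)$ into at most $9k^4$ cliques.
\end{lemma}

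\begin{proof}
Grow an independent set $I$ with two operations. Add a vertex that has no neighbor in $I$, or replace some $x\in I$ by two non-adjacent vertices whose only neighbor in $I$ is $x$. Suppose that neither operation applies and $|I|<3k^2$. Then each $x\in I$ forms a clique together with the vertices whose only neighbor in $I$ is $x$. Every remaining vertex is a common neighbor of two vertices of $I$, and each pair contributes one clique. This gives a cover, and hence a partition, with at most $|I|^2$ cliques.
\end{proof}

\begin{lemma}\label{lem:large}
If a $C_4$-free graph has an independent set $B$ of size $3k^2$, then any two independent sets of size $k$ are at distance at most $3k$.
\end{lemma}

\begin{proof}
Let $S$ be an independent set of size $k$. Two vertices of $S$ have at most one common neighbor in $B$. So at least $3k^2-k-\binom k2\ge k^2$ vertices of $B\setminus S$ have at most one neighbor in $S$. Hence there are $x\in S$ and $B'\subseteq B\setminus S$ such that $|B'|=k$ and $B'$ has no neighbor in $S\setminus\{x\}$. Move the token on $x$ to $B'$, and then all the other tokens. Finally, any two $k$-subsets of $B$ are at distance at most $k$.
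\end{proof}

\subsection{Building holes from partial solutions}

From now on, $G$ is a tame graph on $n$ vertices, partitioned into cliques $K_1,\dots,K_q$.

A \emph{box} is a family $X=(X_a)_{a\in A}$ with $A\subseteq[q]$ and $X_a\subseteq K_a$. Its \emph{order} is $|A|$. A \emph{solution} of $X$ is an independent set $\sigma$ consisting of one vertex $\sigma(a)\in X_a$ for each $a\in A$. A \emph{sub-box} is obtained by shrinking some of the sets $X_a$, and $X-b$ is obtained by dropping the index $b$. The \emph{interaction graph} $H(X)$ has vertex set $A$, and $ab$ is an edge when $G$ has an edge between $X_a$ and $X_b$.

To \emph{split} $X$ by a vertex set $R$, we partition each $X_a$ according to neighborhoods in $R\setminus K_a$ and choose one class for each $a$ in all possible ways. This produces at most $2^{|A||R|}$ sub-boxes, called \emph{pieces}. Each solution of $X$ is a solution of exactly one piece.

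Fix a solution $\sigma$ of $X$. A vertex $u\in X_a$ \emph{blocks} the index $c\ne a$ if $u$ is adjacent to $\sigma(c)$. A vertex that blocks some index is therefore not in $\sigma$. If $\tau$ is a solution of $X$ or of some $X-b$, the \emph{conflict digraph} $D(\tau,\sigma)$ has vertex set $A$, with an arc $a\to c$ whenever $\tau(a)$ blocks $c$.

A sequence $R_1,\dots,R_m$ of sets of vertices of $X$ \emph{approaches} $\sigma$ if, whenever $t<t'$, every $v\in R_{t'}\cap K_c$ has the same neighbors in $R_t\setminus K_c$ as $\sigma(c)$. This property is preserved when we pass to a subsequence or to subsets of the $R_t$. It holds whenever we repeatedly choose $R_t$ inside the current box, split by $R_t$, and keep the piece containing $\sigma$.

We say that a vertex taken from $R_t$ has \emph{time} $t$, and that the vertices of $\sigma$ have time $\infty$. The definition gives the following rule.
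\begin{quote}
$(*)$ If $u\notin K_c$ has an earlier time than $v\in K_c$, then $uv$ is an edge if and only if $u$ blocks $c$.
\end{quote}

\begin{lemma}\label{lem:acyclic}
Let $\sigma$ be a solution of a box $X$ of order $k$. Let $\tau_1,\dots,\tau_k$ be solutions of $X$, or solutions of $X-b$ for a fixed $b$. Suppose that they approach $\sigma$ and that all the digraphs $D(\tau_t,\sigma)$ are equal to $D$. Then
\begin{enumerate}
\item[(i)] $D$ has no directed cycle, and
\item[(ii)] every arc $a\to c$ is the only directed path from $a$ to $c$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, take a shortest directed cycle $c_0\to\dots\to c_j\to c_{j+1}=c_0$. If (i) holds and (ii) fails, take a directed path $c_0\to\dots\to c_{j+1}$ such that $j\ge1$ and $c_0\to c_{j+1}$ is an arc, with $j$ minimum. In both cases $1\le j\le k-1$. There is no further arc between the $c_l$, by minimality and, in the second case, by (i).

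For $0\le i\le j$, consider the cyclic sequence
\[
\underbrace{\tau_1(c_0),\ \tau_2(c_1),\ \dots,\ \tau_{i+1}(c_i)}_{i+1\text{ vertices}},\quad
\underbrace{\sigma(c_{i+1}),\ \tau_{i+1}(c_{i+1}),\ \dots,\ \sigma(c_j),\ \tau_{i+1}(c_j)}_{2(j-i)\text{ vertices}},\quad
\sigma(c_{j+1}).
\]
Its $2j+2-i$ vertices are distinct, because $\tau_t(c_l)$ blocks $c_{l+1}$. We claim that it is an induced cycle.

Two of its vertices that lie in the same clique are consecutive and adjacent. In the first case, this accounts for the edge between the last and the first vertex. Two vertices with the same time are non-adjacent. By $(*)$, all other edges come from arcs of $D$. The arc $c_l\to c_{l+1}$ joins the vertex of the form $\tau_t(c_l)$ to the vertices of the sequence in $K_{c_{l+1}}$ with a later time. The only such vertex is its successor. This is also true for $l=j$ in the first case, since $\tau_1(c_0)$ is not later than $\tau_{i+1}(c_j)$. In the second case, the arc $c_0\to c_{j+1}$ joins the first vertex to the last. This proves the claim.

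With $s=j+1\ge2$, we have found induced cycles of all lengths in $(s,2s]$. This contradicts tameness.
\end{proof}

In the next lemma, different vertices of the same set $R_t$ may be adjacent. As a result, we lose the length at the top of the interval.

\begin{lemma}\label{lem:ring}
Let $\sigma$ be a solution of a box, let $c_1,\dots,c_r$ be distinct indices of this box with $r\ge3$, and put $c_{r+1}=c_1$. Let $R_1,\dots,R_r$ approach $\sigma$. Suppose that, for all $t,l\in[r]$, the set $R_t$ contains a vertex of $K_{c_l}$ that blocks $c_{l+1}$ and no other index. Then $G$ has holes of all lengths in $(r,2r)$.
\end{lemma}

\begin{proof}
Fix $i\in[r-1]$. For each $l$, choose such a vertex $u_l\in K_{c_l}$, with time $r-i+l$ if $l\le i$ and with time $r+1-l$ if $l>i$. In increasing order of time, these vertices are
\[
u_r,\ u_{r-1},\ \dots,\ u_{i+1},\ u_1,\ u_2,\ \dots,\ u_i .
\]
Consider the cyclic sequence $u_1,\dots,u_i,\ \sigma(c_{i+1}),u_{i+1},\ \dots,\ \sigma(c_r),u_r$ of $2r-i$ distinct vertices. Vertices in the same clique are consecutive, and the vertices of $\sigma$ are pairwise non-adjacent. By $(*)$, every other edge joins some $u_l$ to a vertex of $K_{c_{l+1}}$ with a later time. In the sequence, the only such vertex is $u_{l+1}$ if $l<i$, it is $\sigma(c_{l+1})$ if $i\le l<r$, and it is $u_1$ if $l=r$. So the sequence is a hole.
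\end{proof}

\subsection{\IS{} on tame graphs}

One interval $(r,2r)$ of hole lengths is compatible with tameness, but two distinct overlapping intervals are not. The next lemma turns this into a bound on treewidth.

\begin{lemma}\label{lem:lacunary}
If a graph $H$ does not have two cycles of lengths $r$ and $r'$ with $r<r'<2r$, then $H$ has treewidth at most two.
\end{lemma}

\begin{proof}
Consider a \emph{theta} in $H$, that is, three internally disjoint paths with the same ends, of lengths $x\le y\le z$. Since $x+z\le y+z<2(x+z)$, we have $x+z=y+z$. So no cycle of a theta is longer than both of the others.

Suppose that $H$ contains a subdivision of $K_4$. Let $T_1\ge T_2\ge T_3\ge T_4$ be the lengths of its four subdivided triangles. Its three subdivided quadrilaterals correspond to the three partitions of the triangles into two pairs, and each quadrilateral forms a theta with either pair of its partition. Using the pairs $\{3,4\}$, $\{2,4\}$ and $\{2,3\}$, we see that the quadrilaterals have lengths at most $T_3$, $T_2$ and $T_2$. Their total length is therefore less than $T_1+T_2+T_3+T_4$. But each edge lies in two triangles and in two quadrilaterals, so the two totals are equal. This is a contradiction.
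\end{proof}

\begin{proposition}\label{prop:box}
Given a box $X$ of order $k$, we can find a solution of $X$, or report that none exists, in time $2^{2^{O(k^4)}}n^{O(1)}$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let $M=k\cdot 2^{2k^4}$. The algorithm explores a tree of sub-boxes rooted at $X$, and it cuts each branch after $M$ nodes. It stops as soon as it finds a solution, and it answers negatively if it never finds one. A node $Y$ is treated as follows.
\begin{enumerate}
\item If $H(Y)$ has treewidth at most two, solve $Y$ by dynamic programming over a tree decomposition of $H(Y)$, and create no child. Each table has at most $n^3$ entries. This step covers the base cases $k\le3$.
\item For each ordered pair $(a,b)$ with $ab\in E(H(Y))$, compute a solution $\tau^{ab}$ of $Y-b$ such that $\tau^{ab}(a)$ has as many neighbors in $Y_b$ as possible. If one of these boxes $Y-b$ has no solution, create no child. Otherwise let $R$ be the union of the sets $\tau^{ab}$.
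\item For each $v\in R$, look for a solution of $Y$ that contains $v$.
\item For all pairs $(a,b)$ of Step 2 simultaneously, delete from $Y_a$ the vertices that have more neighbors in $Y_b$ than $\tau^{ab}(a)$ does. Split the resulting box by $R$. The pieces are the children of $Y$.
\end{enumerate}

\emph{Running time.} Each $\tau^{ab}$ is found by binary search on the number of neighbors, with $O(\log n)$ calls on boxes of order $k-1$. Each test in Step 3 is one call of order $k-1$, made after deleting the neighbors of $v$. Since $|R|\le k^3$, every node has at most $2^{k^4}$ children, and the tree has $2^{2^{O(k^4)}}$ nodes. The total time is thus $2^{2^{O(k^4)}}(\log n)^k n^{O(1)}$. The stated bound follows from $(\log n)^k\le k^{O(k)}n$.

\emph{Correctness.} Suppose that $X$ has a solution $\sigma$ but the algorithm finds none. Let $Y$ be a node of which $\sigma$ is a solution. Step 1 does not apply to $Y$, since it would find a solution. The restriction of $\sigma$ solves each $Y-b$, so Step 2 succeeds and Step 4 deletes no vertex of $\sigma$. Hence there is a branch of $M$ nodes that all have $\sigma$ as a solution, and their sets $R$ approach $\sigma$.

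For each node $Y$ of this branch, record $H(Y)$ and all the digraphs $D(\tau^{ab},\sigma)$. There are at most $2^{k^2+k^4}\le 2^{2k^4}$ possible records, so some $k$ nodes $Y^1,\dots,Y^k$, listed from the root down, have the same record. Denote it by $H$ and $(D^{ab})$, and write $\tau_t^{ab}$ and $R_t$ for the objects computed at $Y^t$. The graph $H$ has treewidth at least three, so $k\ge4$. Fix an ordered pair $(a,b)$ with $ab\in E(H)$.

First, $a\to b$ is an arc of $D^{ab}$. Suppose not. Then $\tau_1^{ab}(a)$ is not adjacent to $\sigma(b)$, and because of the splitting it has no neighbor in $Y_b^2$. By the deletions in Step 4 and the nestedness of neighborhoods, every neighbor in $Y^1_b$ of a vertex of $Y^2_a$ is a neighbor of $\tau_1^{ab}(a)$. So there is no edge between $Y_a^2$ and $Y_b^2$, contrary to $H(Y^2)=H$.

Second, every $c\ne b$ has an outgoing arc in $D^{ab}$. Otherwise, replacing $\sigma(c)$ by $\tau_1^{ab}(c)$ would give a solution of $Y^1$ that meets $R_1$, and Step 3 would have succeeded. By Lemma~\ref{lem:acyclic}(i), $D^{ab}$ is acyclic. It follows that every index has a directed path to $b$.

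Third, $a\to b$ is the only arc leaving $a$. Indeed, an arc $a\to c$ with $c\ne b$ would extend to a second directed path from $a$ to $b$, contrary to Lemma~\ref{lem:acyclic}(ii).

Thus $\tau_t^{ab}(a)$ blocks $b$ and no other index, for every $t$ and every such pair $(a,b)$. By Lemma~\ref{lem:ring}, each cycle of length $r$ in $H$ yields holes of all lengths in $(r,2r)$. By Lemma~\ref{lem:lacunary}, $H$ has cycles of lengths $r$ and $r'$ with $r<r'<2r$. The intervals $(r,2r)$ and $(r',2r')$ together cover $(r,2r]$, which contradicts tameness.
\end{proof}

\begin{theorem}\label{thm:is}
\IS{} can be solved in time $2^{2^{O(k^4)}}n^{O(1)}$ on tame graphs.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cliques}. If it returns a partition into $q\le 9k^4$ cliques, apply Proposition~\ref{prop:box} to the box $(K_a)_{a\in A}$ for each $k$-subset $A$ of $[q]$.
\end{proof}

\subsection{\TJ{} on tame graphs}

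A \emph{cell} is a box of order $k$ in which any two solutions are at distance at most $2k$ in $G$.

\begin{lemma}\label{lem:cells}
Given a box $X$ of order $k$, we can compute in time $2^{2^{O(k^4)}}n^{O(1)}$ a family of $2^{2^{O(k^2)}}$ sub-boxes of $X$, all of them cells, such that each solution of $X$ is a solution of exactly one of them.
\end{lemma}

\begin{proof}
Starting from $X$, process a box $Y$ as follows. Look for a solution $\tau$ of $Y$ with Proposition~\ref{prop:box}, and discard $Y$ if there is none. Otherwise split $Y$ by $\tau$. Within a piece $Z$, the digraph $D(\tau,\sigma)$ is the same for all solutions $\sigma$, and it can be read off from the adjacencies between $\tau$ and $Z$. Output $Z$ if this digraph is acyclic, and process $Z$ recursively if it is not.

Each output box $Z$ is a cell. To see this, let $\sigma$ be a solution of $Z$. Move the tokens from $\tau(a)$ to $\sigma(a)$ in a topological order of $D(\tau,\sigma)$, skipping the indices where the two agree. When the token of index $a$ moves, every token that blocked $a$ has already moved. So all the jumps are legal, and $\sigma$ is at distance at most $k$ from $\tau$.

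It remains to bound the depth. Suppose that a box processed at depth $k2^{k^2}$ has a solution $\sigma$. The solutions $\tau$ computed at its ancestors approach $\sigma$, and each $D(\tau,\sigma)$ has a directed cycle. Some $k$ of these digraphs are equal, which contradicts Lemma~\ref{lem:acyclic}(i). So the recursion stops at that depth. Each split creates at most $2^{k^2}$ pieces, and the bounds follow.
\end{proof}

\begin{theorem}\label{thm:tj}
\TJ{} can be solved in time $2^{2^{O(k^4)}}n^{O(1)}$ on tame graphs. Moreover, every yes-instance has a reconfiguration sequence of length $2^{2^{O(k^2)}}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cliques} and~\ref{lem:large}, we may assume that $G$ is partitioned into $q\le9k^4$ cliques. Apply Lemma~\ref{lem:cells} to $(K_a)_{a\in A}$ for each $k$-subset $A$ of $[q]$. We obtain $N=2^{2^{O(k^2)}}$ cells, and each independent set of size $k$ is a solution of exactly one of them.

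Call two cells \emph{adjacent} if a single jump leads from a solution of one to a solution of the other. The solutions of a cell are all reachable from each other. So $T$ is reachable from $S$ if and only if their cells are connected in this auxiliary graph, and in that case $N(2k+1)$ jumps suffice.

To test whether $Z$ and $Z'$ are adjacent, try all choices of the departure vertex $u\in Z_a$ and the arrival vertex $v\in Z'_b$ with $u\ne v$. The boxes $Z-a$ and $Z'-b$ must have the same indices. The $k-1$ tokens that do not move must form a solution of the box whose sets are $(Z_c\cap Z'_c)\setminus(N_G(u)\cup N_G(v))$. Conversely, any solution of this box gives a jump. So at most $n^2$ applications of Proposition~\ref{prop:box} decide adjacency.
\end{proof}

Theorems~\ref{thm:is} and~\ref{thm:tj} prove the first part of Theorem~\ref{thm:main}.

\section{Hardness results}\label{sec:neg}

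If $L$ is not doubling, then it misses $(s,2s]$ for some $s\ge2$. The second part of Theorem~\ref{thm:main} therefore follows from the next theorem.

\begin{theorem}\label{thm:hard}
For every $s\ge2$ there is a constant $c$ such that \TJ{} and \TS{} are XL-complete, parameterized by $k$, on graphs of linear clique-width at most $c$ in which every hole has length in $(s,2s]$.
\end{theorem}

Membership in XL holds on all graphs. For hardness, we reduce from \TJ{} on general graphs, passing through a machine and then through a system of constraints on a tree. Each stage can be carried out in logarithmic space, and the final number of tokens is $O(k)$.

\subsection{From \TJ{} to networks}

A \emph{row machine} has a finite set of states, some of which are \emph{active}, and a finite set of rules. It runs on a word $w_1\cdots w_n$, whose first and last letters are end markers, using $m$ \emph{units} arranged in a row. A \emph{configuration} gives each unit a state and a head position in $[n]$, and exactly one unit has an active state. There are two kinds of rules.
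\begin{itemize}
\item A \emph{head rule} $(q,\alpha)\to(q',d)$ has $q,q'$ active and $d=\pm1$. It lets a unit in state $q$ whose head reads $\alpha$ enter state $q'$ and move its head by $d$.
\item A \emph{pair rule} $(q_1,q_2)\to(q_1',q_2')$ has exactly one active state on each side. It rewrites the states of two consecutive units.
\end{itemize}
Two configurations are \emph{linked} if one can be obtained from the other by applying rules forwards and backwards. The following lemma is the classical simulation of logarithmic space by reading heads~\cite{Hartmanis}, combined with the observation that a deterministic computation can be treated as undirected~\cite{LP}.

\begin{lemma}\label{lem:machine}
There is a fixed row machine with the following property. From an instance $(G,S,T,k)$ of \TJ{} we can compute a word $w$, a number $m=O(k)$ of units, and two configurations $C_0,C_1$ that are linked if and only if the instance is positive.
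\end{lemma}

\begin{proof}
Let $w$ be the encoding of the instance, with end markers, and let $n=|w|\ge4$. Fix a deterministic Turing machine that decides \TJ{} with a binary work tape of length $O(k\log n)$. Cut this tape into $O(k)$ blocks of $\lfloor\log_2 n\rfloor-1$ bits, and assign to each block a group of a constant number of consecutive units.

A head is a counter with values $0,\dots,n-1$ that can be incremented, decremented and tested for zero. With one spare counter, a finite control can double or halve a counter and find its parity. So a counter can hold a stack of up to $\lfloor\log_2 n\rfloor-1$ bits, written after a leading $1$. Each group stores its block in two stacks, which hold the bits to the left of the work head and the remaining bits. The group whose block contains the work head keeps a further head at the position of the input head. One step of the Turing machine then consists of reading that head, moving it, and performing a constant number of stack operations. The active state carries the finite control and passes between units by pair rules. When the work head enters a neighboring block, the input position is handed over by decrementing one counter while incrementing another.

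The inactive state of a unit records only its role in its group and whether it is first or last in the row. An active state records this too, and it also specifies whether the next rule is a head rule, a pair rule with the left neighbor, or a pair rule with the right neighbor. The letter read, or the state of that neighbor, then selects at most one rule. Thus every configuration has at most one successor.

Let $C_0$ encode the initial configuration of the Turing machine. On acceptance, the row machine sweeps the row, returns all heads to position $1$, and halts at the first unit in a fixed state. Let $C_1$ be the resulting configuration. In a digraph of maximum out-degree one, the vertices weakly connected to a sink are exactly those with a directed path to it. So $C_0$ and $C_1$ are linked if and only if the Turing machine accepts.
\end{proof}

A \emph{network} consists of a tree, a set of \emph{values} for each node, and a \emph{label} from a finite set $\Sigma$ for each value. Each edge of the tree has a set of forbidden pairs of labels. A node is either a \emph{head}, whose set of values is $[n]$, or \emph{free}, in which case its values are elements of $\Sigma$ and are their own labels. An \emph{assignment} gives a value to each node so that no edge receives a forbidden pair. A \emph{step} passes from one assignment to another by changing the value of one node. The change is arbitrary for a free node and is $\pm1$ for a head.

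To simulate the machine, we break each rule into changes of single nodes, in the spirit of~\cite{Wrochna}.

\begin{lemma}\label{lem:network}
There is a fixed set $\Sigma$ such that, from $w,m,C_0,C_1$, we can compute a network and two assignments that are connected by steps if and only if $C_0$ and $C_1$ are linked. The tree consists of a path of free nodes $y_1,\dots,y_m$, together with a head $h_i$ and a free node $g_i$ attached as leaves to each $y_i$.
\end{lemma}

\begin{proof}
The value $p$ of a head has label $(p \bmod 3,\,w_p)$. The values of $y_i$ are the vertices of the following fixed graph $\Gamma$, where $\lambda$ and $\lambda'$ range over head labels.
\begin{itemize}
\item For each state $q$ and each $\lambda$, there is a \emph{stable} value $(q,\lambda)$.
\item For each head rule $(q,\alpha)\to(q',d)$ and all $\lambda=(\varphi,\alpha)$ and $\lambda'=(\varphi+d \bmod 3,\alpha')$, there is a \emph{moving} value adjacent to $(q,\lambda)$ and to $(q',\lambda')$.
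\item For each pair rule $\rho\colon(q_1,q_2)\to(q_1',q_2')$ and each $\lambda$, there are three values $\mathsf a_{\rho},\mathsf a'_{\rho},\mathsf b_{\rho}$, whose dependence on $\lambda$ we omit from the notation. The values $(q_1,\lambda),\mathsf a_\rho,\mathsf a'_\rho,(q_1',\lambda)$ are adjacent in this order, and $\mathsf b_\rho$ is adjacent to $(q_2,\lambda)$ and to $(q_2',\lambda)$.
\end{itemize}
The values of $g_i$ are the edges and the one-vertex subsets of $\Gamma$, and we require the value of $y_i$ to belong to the value of $g_i$. Hence $y_i$ can change only along an edge of $\Gamma$, and $g_i$ can always be set beforehand to allow such a change. We ignore the nodes $g_i$ from now on.

The label of $h_i$ must be $\lambda$ or $\lambda'$ if $y_i$ has a moving value, and it must be $\lambda$ otherwise. Here $\lambda$ and $\lambda'$ are the labels used to define the value of $y_i$. On the edge $y_iy_{i+1}$ we impose three conditions for each pair rule $\rho$.
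\begin{itemize}
\item If $y_i$ is $\mathsf a_\rho$, then $y_{i+1}$ is $\mathsf b_\rho$ or is stable with state $q_2$.
\item If $y_i$ is $\mathsf a'_\rho$, then $y_{i+1}$ is $\mathsf b_\rho$ or is stable with state $q'_2$.
\item If $y_{i+1}$ is $\mathsf b_\rho$, then $y_i$ is $\mathsf a_\rho$ or $\mathsf a'_\rho$.
\end{itemize}
We remove the values $\mathsf b_\rho$ from $y_1$, and the values $\mathsf a_\rho,\mathsf a'_\rho$ from $y_m$.

A configuration is represented by the assignment in which every $y_i$ is stable, with the given states and head positions. A head rule is simulated by entering the moving value, moving the head, and leaving the moving value. A pair rule is simulated by
\[
(q_1,q_2),\ (\mathsf a_\rho,q_2),\ (\mathsf a_\rho,\mathsf b_\rho),\ (\mathsf a'_\rho,\mathsf b_\rho),\ (\mathsf a'_\rho,q_2'),\ (q_1',q_2').
\]
Steps are reversible, so linked configurations have connected assignments.

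For the converse, decode any assignment by keeping its head positions and reading states as follows. A stable value is read as its state. A moving value is read as $q$ if the head has label $\lambda$, and as $q'$ if it has label $\lambda'$. The values $\mathsf a_\rho$ and $\mathsf a'_\rho$ are read as $q_1$ and $q_1'$. The value $\mathsf b_\rho$ is read as $q_2$ if its left neighbor is $\mathsf a_\rho$, and as $q_2'$ if its left neighbor is $\mathsf a'_\rho$.

There are three kinds of steps. By the constraints, a step of $y_i$ to or from a stable value does not change the decoding. A step between $\mathsf a_\rho$ and $\mathsf a'_\rho$ applies $\rho$ forwards or backwards. Indeed, the right neighbor is then $\mathsf b_\rho$, or else it is stable and $q_2=q_2'$. Finally, a step of $h_i$ changes its label, so $y_i$ has a moving value and the label switches between $\lambda$ and $\lambda'$. The residues modulo $3$ force the displacement from $\lambda$ to $\lambda'$ to be $d$, so this step applies the head rule forwards or backwards. Hence connected assignments have linked decodings.
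\end{proof}

\subsection{Construction of $G'$}

Fix $s\ge2$ and put $r=\lfloor s/2\rfloor-1$. For each node $x$ of the network of Lemma~\ref{lem:network}, the graph $G'$ has a \emph{node clique} $K_x$ whose vertices are the values of $x$. We add two kinds of gadgets.

\paragraph{Wires.}
Consider an edge $xy$ of the tree and a forbidden pair on it. Let $U\subseteq K_x$ and $W\subseteq K_y$ be the sets of values that carry the two labels of this pair. If $r=0$, make $U$ complete to $W$. If $r\ge1$, add a new path $v_1\cdots v_{2r}$, called a \emph{wire}, and make $v_1$ complete to $U$ and $v_{2r}$ complete to $W$. The \emph{edge gadget} of $xy$ consists of $K_x$, $K_y$ and all the wires between them.

\paragraph{Rings.}
For each head $x$, put $K_x^1=K_x$ and add cliques $K_x^2,\dots,K_x^s$, each a copy of $[n]$. For $l<s$, join $p\in K_x^l$ to $p'\in K_x^{l+1}$ when $p<p'$. Also join $p\in K_x^s$ to $p'\in K_x^1$ when $p<p'-1$. These $s$ cliques form the \emph{ring} of $x$. Vertices $p_l\in K_x^l$, one from each clique, are independent exactly when
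\begin{equation}\label{eq:ring}
p_1\ge p_2\ge\dots\ge p_s\ge p_1-1 .
\end{equation}

The vertex set of $G'$ is partitioned into the node cliques, the added ring cliques, and the pairs $\{v_{2i-1},v_{2i}\}$ of the wires. Let $k'$ be the number of these cliques. Since $s$ and $\Sigma$ are fixed, $k'=O(m)$. An independent set of size $k'$ has exactly one vertex in each clique. So every jump stays inside a clique and is a slide. The \emph{projection} of such a set is its restriction to the node cliques.

\begin{lemma}\label{lem:equiv}
The projections of the independent sets of size $k'$ are exactly the assignments of the network. Two such sets are connected by jumps if and only if their projections are connected by steps.
\end{lemma}

\begin{proof}
Once the tokens on the node cliques are fixed, different wires and rings do not interact, so we can examine them separately.

The $r$ tokens of a wire have $r+1$ possible placements. For $0\le j\le r$, placement $j$ uses the odd vertex of the first $j$ pairs and the even vertex of the others. Consecutive placements differ by one jump. A token on $U$ allows only placement $0$, a token on $W$ allows only placement $r$, and with neither token all placements are allowed. So the wire excludes exactly its forbidden pair, and its allowed placements are connected. Now consider a step that changes $x$. If the token of $K_y$ is on $W$, then placement $r$ is allowed both before and after the step. Otherwise placement $0$ is. The case of $y$ is symmetric. For $r=0$, the forbidden pairs are excluded directly by edges.

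In a ring with $p_1$ fixed, every solution of~\eqref{eq:ring} can be changed into $p_2=\dots=p_s=p_1$ by raising $p_2,\dots,p_s$ in this order. The choice $p_2=\dots=p_s=p$ is compatible with both $p_1=p$ and $p_1=p+1$. Conversely, \eqref{eq:ring} gives $p_1\in\{p_s,p_s+1\}$, so a jump changes $p_1$ by at most one.

Thus the projections are exactly the assignments, sets with the same projection are connected, and every step can be performed after adjusting the wires and rings. Conversely, every jump either preserves the projection or performs a step.
\end{proof}

\subsection{Holes and clique-width of $G'$}

\begin{lemma}\label{lem:holes}
Every hole of $G'$ has length in $(s,2s]$.
\end{lemma}

\begin{proof}
The edge gadgets and the rings are glued along node cliques in a tree-like way. A hole has no clique cutset, so it lies in a single edge gadget or in a single ring.

Consider an edge gadget. If $s\in\{2,3\}$, then $r=0$ and the gadget is the union of two cliques. Its holes have length $4$, which lies in $(s,2s]$. If $s\ge4$, there are no edges between $K_x$ and $K_y$, so the hole meets a wire. Since $U$ and $W$ are cliques, a hole that meets a wire contains all of it and continues into both $K_x$ and $K_y$. The hole meets each of these cliques in one vertex or in two consecutive vertices, so it uses exactly two wires. Its length is then between $4r+2$ and $4r+4$. For $s\ge4$ we have $4r+2=4\lfloor s/2\rfloor-2>s$ and $4r+4\le2s$.

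Now consider a ring. A hole has at most two vertices in each of its $s$ cliques, so its length is at most $2s$. For $s\le3$ its length also exceeds $s$. Let $s\ge4$, so that the neighborhoods between consecutive cliques are nested.

Suppose that the hole misses a clique. Going around the ring from that clique, let $K$ be the first clique that the hole meets, and let $K'$ be the next clique. If the hole has one vertex in $K$, then both its neighbors on the hole lie in $K'$ and are adjacent. If the hole has two vertices in $K$, then each has a neighbor in $K'$ that the other lacks. Both cases are impossible, so the hole meets all $s$ cliques. If its length were exactly $s$, its vertices would satisfy $p_1<p_2<\dots<p_s<p_1-1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:cw}
The linear clique-width of $G'$ is bounded by a function of $s$.
\end{lemma}

\begin{proof}
Order the vertices in stages $i=1,\dots,m$. Stage $i$ begins with $K_{y_i}$, $K_{g_i}$ and the wires of the edges $y_ig_i$, $y_ih_i$ and $y_iy_{i+1}$. The number of these vertices is bounded in terms of $s$, since $\Sigma$ is fixed. The stage continues with the ring of $h_i$, listed by increasing value.

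Take a prefix that ends during stage $i$. Apart from the ring of $h_i$, only the initial vertices of stages $i-1$ and $i$ can have neighbors outside the prefix. Suppose that the prefix ends at a ring vertex of value $p$. It contains at most $2s$ vertices of this ring with value $p-1$ or $p$. Any other vertex of this ring in the prefix has value at most $p-2$. If it lies in $K_{h_i}^l$, then its neighbors outside the prefix are exactly the unlisted vertices of $K_{h_i}^l$ and of the cyclically next clique. This leaves at most $s$ further neighborhoods. So the number of distinct neighborhoods outside any prefix is bounded in terms of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $(G,S,T,k)$, apply Lemmas~\ref{lem:machine} and~\ref{lem:network} and construct $G'$. Extend the two assignments to independent sets $S'$ and $T'$ of size $k'=O(k)$. By Lemma~\ref{lem:equiv}, the instance $(G',S',T',k')$ is equivalent to $(G,S,T,k)$. This holds under both rules, since every jump in $G'$ with $k'$ tokens is a slide. Lemmas~\ref{lem:holes} and~\ref{lem:cw} show that $G'$ belongs to the required class.
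\end{proof}

A single ring already shows that the length bound of Theorem~\ref{thm:tj} fails whenever $L$ is not doubling. It carries only $s$ tokens, and by~\eqref{eq:ring} they can be moved from the value $1$ to the value $n$, but this takes at least $n-1$ jumps.

\end{document}
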